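\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hk}{\mathscr{H}(k)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Bergman kernels in arbitrary signature]{Bergman kernels of elementary Reinhardt domains of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which elementary Reinhardt domains have a Bergman kernel that can be written in closed form. For integer exponents, the kernel is known to be rational in signature 1. We prove the conjecture of Chakrabarti, Konkel, Mainkar and Miller that it is transcendental in every other signature. In dimension 3 we compute it using logarithms. In all remaining cases, including all incommensurable real exponents, it is not even differentially algebraic. We also show that among bounded Reinhardt domains defined by finitely many monomial inequalities, only the dilates of monomial polyhedra have algebraic kernels, and we characterize those with D-finite kernels.
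\end{abstract}
\maketitle

\section{Introduction}

\subsection{Elementary Reinhardt domains}
Let $1\leq s\leq n-1$, let $k_1,\dots,k_n$ be positive real numbers, and put $k=(k_1,\dots,k_s,-k_{s+1},\dots,-k_n)$. The \emph{elementary Reinhardt domain} with multi-index $k$ and \emph{signature} $s$ is
\[
\Hk=\left\{z\in\D^n \mid \abs{z_1}^{k_1}\cdots\abs{z_s}^{k_s}<\abs{z_{s+1}}^{k_{s+1}}\cdots\abs{z_n}^{k_n}\right\}.
\]
We call $k$ \emph{commensurable} if all the ratios $k_i/k_j$ are rational, and we then take the $k_j$ to be integers. When every $k_j$ is 1 we get the \emph{model domain} $\Omega_{n,s}$; the domain $\Omega_{2,1}$ is the Hartogs triangle.

Following work of Edholm and McNeal in $\cx^2$ (\cite{Edh16,EM17}), Chakrabarti, Konkel, Mainkar and Miller \cite{CKMM20} computed the Bergman kernel $\mathbb{B}_{\Hk}$ for integer $k$ of signature 1, and found a rational function. They also proved that $\mathbb{B}_{\Omega_{n,n-1}}$ is not rational for $n\geq3$, and conjectured that the kernel is transcendental whenever $s\geq 2$ (\cite[Section 1.3]{CKMM20}).

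The first of these results has since been extended to \emph{monomial polyhedra}, the bounded domains in $\cx^n$ defined by exactly $n$ inequalities $\abs{z^\alpha}<1$ with $\alpha\in\Z^n$. Their kernels were shown to be rational in \cite{BCEM22}, and were computed in \cite{Alm23} for $n=2$ and in \cite{CCGGW23} for all $n$. These papers represent the domain as a quotient of a product of discs and punctured discs. They do not cover signatures $s\geq2$, where $n+1$ inequalities are needed, and to our knowledge the conjecture has remained open. Here we prove it, and settle the question of a closed formula for every real $k$.

The kernel of a Reinhardt domain $\Omega$ has the form $\mathbb{B}_\Omega(z,w)=\wt B(t)$, where $t_j=z_j\ol{w_j}$. Throughout the paper we write
\[
F(t)=F_\Omega(t)=\pi^n\, t_1\cdots t_n\,\wt B(t).
\]

\subsection{Explicit formulas}
For $a=(a_1,\dots,a_n)$, let $A(u)=u\prod_{b=s+1}^n(u+a_b)$, and define
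\begin{equation}\label{eq-RS}
S_{n,s}(a)=\prod_{j=1}^sA(a_j),\qquad
R_{n,s}(a)=\sum_{j=1}^s\ \prod_{\substack{1\leq i\leq s\\ i\neq j}}\frac{A(a_i)}{a_i-a_j}.
\end{equation}
We will see that $R_{n,s}$ is a homogeneous polynomial of degree $(s-1)(n-s)$. It is the polynomial defined by a recursion in \cite[Section 3]{CKMM20}.

\begin{thm}\label{thm-formula}
Let $k_1,\dots,k_n$ be positive integers, and put $K=\mathrm{lcm}(k_1,\dots,k_n)$, $\ell_j=K/k_j$ and $L=\ell_1\cdots\ell_n$.
\begin{enumerate}
\item Let $\vartheta=(\vartheta_1,\dots,\vartheta_n)$, where $\vartheta_j=k_j^{-1}t_j\,\partial/\partial t_j$. In every signature,
\begin{equation}\label{eq-pde}
R_{n,s}(\vartheta)\,F_{\Hk}=k_1\cdots k_n\,S_{n,s}(\vartheta)\,G,
\end{equation}
where $G(t)$ is the rational function
\[
\frac{1}{(1-t^k)\prod_{j=1}^n(1-t_j)}
\sum_{\nu=1}^K\Bigl(\prod_{j\leq s}t_j^{\lceil\nu/\ell_j\rceil}-\prod_{j\leq s}t_j^{\lceil(\nu+1)/\ell_j\rceil}\Bigr)\prod_{b>s}t_b^{\lceil(1-\nu)/\ell_b\rceil}.
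\]
\item Put $t_4=t_1t_2/t_3$, $X=(t_3+t_1)/(t_3-t_1)$ and $Y=(t_3+t_2)/(t_3-t_2)$. Then
\begin{align}
\mathbb{B}_{\Omega_{3,2}}(z,w)=\frac{t_3}{\pi^3(t_3-t_1)^2(t_3-t_2)^2}\Biggl[&\sum_{j=1}^4\frac{t_j}{(1-t_j)^2}+XY\log\frac{(1-t_1)(1-t_2)}{(1-t_3)(1-t_4)}\nonumber\\
&+(X-Y)\Bigl(\frac1{1-t_1}-\frac1{1-t_2}\Bigr)\label{eq-closed}\\
&+(X+Y)\Bigl(\frac1{1-t_4}-\frac1{1-t_3}\Bigr)\Biggr].\nonumber
\end{align}
The logarithm is formed from the principal values of $\log(1-t_j)$, and the singularities at $t_3=t_1$ and $t_3=t_2$ are removable. For general $k$ with $(n,s)=(3,2)$,
\begin{equation}\label{eq-bell}
F_{\Hk}(t)=\frac1{L^2}\sum_{r}F_{\Omega_{n,s}}(r),
\end{equation}
where $r$ runs over the $L$ solutions of $r_j^{\ell_j}=t_j$, $1\leq j\leq n$.
\end{enumerate}
\end{thm}

Since $R_{n,1}=1$, equation \eqref{eq-pde} gives the kernel outright in signature 1. For $s\geq2$ it is an explicit form of the differential equation whose existence was noted in \cite[Section 3.2]{CKMM20}. Formula \eqref{eq-bell} is an instance of Bell's transformation law \cite{Bel82}.

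\subsection{Transcendence}
A holomorphic function of $t$ is \emph{D-finite} if its partial derivatives of all orders span a finite-dimensional vector space over $\cx(t)$. It is \emph{differentially algebraic} if they generate a field of finite transcendence degree over $\cx(t)$. Thus
\[
\text{rational}\ \Longrightarrow\ \text{algebraic}\ \Longrightarrow\ \text{D-finite}\ \Longrightarrow\ \text{differentially algebraic}.
\]
The last class is closed under algebraic operations, differentiation and composition. It contains every function given by a finite formula in exponentials, logarithms, polylogarithms, hypergeometric functions and elliptic functions. Our main result shows that there are no further formulas of this kind for $\mathbb{B}_{\Hk}$.

\begin{thm}\label{thm-main}
Let $\Hk\subset\cx^n$ be an elementary Reinhardt domain of signature $s$, with real exponents.
\begin{enumerate}
\item If $k$ is commensurable and $s=1$, then $\mathbb{B}_{\Hk}$ is rational.
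\item If $k$ is commensurable and $(n,s)=(3,2)$, then $\mathbb{B}_{\Hk}$ is D-finite and transcendental.
\item In every other case, $\mathbb{B}_{\Hk}$ is not differentially algebraic.
\end{enumerate}
In particular, $\mathbb{B}_{\Hk}$ is transcendental whenever $s\geq2$.
\end{thm}

Part (1) is due to \cite{CKMM20}. Part (3) covers every domain with $s\geq2$ and $n\geq4$. It also covers the Hartogs triangles with irrational exponent, whose kernels are studied as infinite series in \cite{EM17,Fu26}.

\subsection{Other Reinhardt domains}
The \emph{logarithmic image} of a Reinhardt domain $\Omega$ is
\[
P=\left\{\xi\in\rl^n\mid (e^{-\xi_1/2},\dots,e^{-\xi_n/2})\in\Omega\right\},
\]
and it is convex if $\Omega$ is pseudoconvex. A polyhedral cone is \emph{rational} if it is generated by integer vectors. Its \emph{adjoint} is a polynomial introduced by Warren \cite{War96} and recalled in Section~\ref{sec-cones}. We say that a polynomial \emph{splits over $\Q$} if it is a constant times a (possibly empty) product of linear forms with integer coefficients.

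\begin{thm}\label{thm-general}
Let $\Omega\subset\cx^n$, $n\geq2$, be a bounded pseudoconvex Reinhardt domain such that $\ol P$ has finitely many extreme points.
\begin{enumerate}
\item $\mathbb{B}_\Omega$ is algebraic if and only if $\ol P$ is a translate of a rational simplicial cone, and in that case $\mathbb{B}_\Omega$ is rational.
\item $\mathbb{B}_\Omega$ is D-finite if and only if $\ol P$ is a translate of a rational polyhedral cone whose adjoint splits over $\Q$.
\item If $\ol P$ is a translate of a rational polyhedral cone, then $\mathbb{B}_\Omega$ is differentially algebraic if and only if it is D-finite.
\end{enumerate}
\end{thm}

The hypothesis holds whenever $\Omega$ is defined by finitely many inequalities $\abs{z_1}^{\alpha_1}\cdots\abs{z_n}^{\alpha_n}<c$ with real exponents. It also holds whenever $P$ is a convex cone, polyhedral or not. The condition in (1) says that, off the coordinate hyperplanes, $\Omega$ is obtained from a monomial polyhedron by dilating the coordinates. So (1) is a converse of the rationality theorem of \cite{BCEM22}. For algebraic kernels of smoothly bounded domains, see \cite{EXX20}. The role of integer linear factors in (2) is familiar from the structure theory of holonomic hypergeometric terms (\cite{AP02,Pay14}), though we do not use that theory.

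The ball shows that the hypothesis on extreme points cannot simply be dropped. Part (3) does not extend to all polyhedra, since the kernel of a product of annuli can be written using the Weierstrass $\wp$-function. We do not classify the differentially algebraic kernels beyond the cases in Theorems~\ref{thm-main} and~\ref{thm-general}(3).

\section{Preliminaries}

\subsection{Bergman theory}
Let $\Omega$ be a bounded pseudoconvex Reinhardt domain with logarithmic image $P$. Let $C=\{u\mid \ol P+u\subset\ol P\}$ be the recession cone, which lies in $[0,\infty)^n$, and put
\[
\Gamma=\left\{\beta\in\rl^n\mid\ip\beta u>0\text{ for all }u\in C\setminus\{0\}\right\},\qquad
\varphi(\beta)=\int_Pe^{-\ip\beta\xi}\,d\xi .
\]
Then $\Gamma$ is the interior of the dual cone of $C$, and $\varphi(\beta)<\infty$ exactly when $\beta\in\Gamma$. Indeed, if $\beta\notin\Gamma$, then $P$ contains a half-infinite cylinder on which $\ip\beta\xi$ is bounded above. If $\beta\in\Gamma$, then $\ip\beta\xi\geq\delta\abs\xi$ for some $\delta>0$ and all large $\xi\in P$.

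Let $\mathbf 1=(1,\dots,1)$. The substitution $\abs{z_j}^2=e^{-\xi_j}$ shows that $z^{\beta-\mathbf 1}$ has squared $L^2$-norm $\pi^n\varphi(\beta)$. The expansion of the kernel in monomials therefore reads
\begin{equation}\label{eq-series}
F(t)=\sum_{\beta\in\Gamma\cap\Z^n}\frac{t^\beta}{\varphi(\beta)},
\end{equation}
with absolute and locally uniform convergence for $(-\log\abs{t_1},\dots,-\log\abs{t_n})\in P$.

The map $(z,\ol w)\mapsto(t,\ol w)$ is birational and $F$ depends only on $t$. So $\mathbb{B}_\Omega$ is a rational, algebraic, D-finite or differentially algebraic function of $(z,\ol w)$ exactly when $F$ is such a function of $t$. These properties are unaffected by analytic continuation and by birational changes of variables. In particular they are unaffected by translating $P$, which dilates $t$.

A basis $u_1,\dots,u_n$ of $\Z^n$ gives coordinates $\gamma_j=\ip\beta{u_j}$ for $j<n$ and $m=\ip\beta{u_n}$. It also gives birational \emph{monomial coordinates} $(x_1,\dots,x_{n-1},y)$ in which $t^\beta=x^\gamma y^m$.

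\subsection{Cones}\label{sec-cones}
Suppose that $\ol P=C$ is a polyhedral cone, with extreme rays generated by $w_1,\dots,w_N$, and let $S(\beta)=\prod_i\ip\beta{w_i}$. Triangulate $C$ without new rays. A simplicial cone with generators $w_i$, $i\in I$, contributes $\abs{\det(w_i)_{i\in I}}\prod_{i\in I}\ip\beta{w_i}^{-1}$ to $\varphi$. Hence
\begin{equation}\label{eq-adjoint}
\varphi=R/S,
\end{equation}
where $R$ is a homogeneous polynomial of degree $N-n$, positive on $\Gamma$. This $R$, which is determined up to a positive factor, is the \emph{adjoint} of $C$. It is constant exactly when $C$ is simplicial. Each form $\ip\beta{w_i}$ defines a facet of $\ol\Gamma$, along which $\varphi$ tends to infinity. So $R$ and $S$ have no common factor.

We will use two standard facts, for which see \cite{Bar08}. First, if $C$ is rational, then $\sum_{\beta\in\Gamma\cap\Z^n}t^\beta$ is a rational function. The second is Brion's formula: if $\ol P$ is any $n$-dimensional polyhedron containing no line, then for $\beta\in\Gamma$ outside finitely many hyperplanes,
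\begin{equation}\label{eq-brion}
\varphi(\beta)=\sum_{p\text{ a vertex of }\ol P}e^{-\ip\beta p}\varphi_p(\beta).
\end{equation}
Here $\varphi_p$ is the nonzero rational function \eqref{eq-adjoint} of the cone generated by $\ol P-p$.

\begin{lem}\label{lem-basis}
A nonempty open convex cone $W\subset\rl^d$ contains a basis of $\Z^d$. Every primitive vector $u\in\ol W\cap\Z^d$ can be completed to a basis of $\Z^d$ by vectors in $W$.
\end{lem}
\begin{proof}
Take a primitive vector in $W$, complete it to a basis, and add large multiples of it to the other basis vectors. This proves the first claim. For the second, apply the first to the image of $W$ in $\rl^d/\rl u$, lift the basis to $\Z^d$, and add large multiples of $u$.
\end{proof}

We also need the following observation. Let $h$ be positively homogeneous of degree one on an open cone in $\rl^d$, and differentiable at $\gamma^*$. Then $h(\nu\gamma^*+u)=\nu h(\gamma^*)+\ip{\nabla h(\gamma^*)}u+o(1)$ as $\nu\to\infty$, uniformly for bounded $u$. Choosing $\gamma^{(\nu)}\in\Z^d$ with $\gamma^{(\nu)}-\nu\gamma^*$ bounded, and writing $e_j$ for the standard basis vectors, we get
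\begin{equation}\label{eq-difference}
\partial_jh(\gamma^*)=\lim_{\nu\to\infty}\left(h(\gamma^{(\nu)}+e_j)-h(\gamma^{(\nu)})\right).
\end{equation}

\subsection{Taylor coefficients}
The next lemma is a simple form of a principle going back to Hurwitz.

\begin{lem}\label{lem-coefficients}
Let $f(x,y)=\sum_\gamma f_\gamma(y)x^\gamma$ be holomorphic on the product of a polydisc centered at $x=0$ and a planar domain. If $f$ is differentially algebraic, then $y$, the $f_\gamma$ and all their derivatives generate a field of finite transcendence degree over $\cx$. If $f$ is algebraic, then so is each $f_\gamma$.
\end{lem}
\begin{proof}
Setting $x=0$ maps the $\cx$-algebra generated by $y$ and the derivatives of $f$ onto the one generated by $y$ and the derivatives of the $f_\gamma$. A homomorphism cannot increase the transcendence degree.

If $f$ is algebraic, then $Q(x,y,\partial_x^\gamma f)=0$ for some nonzero polynomial $Q$. Divide $Q$ by the largest possible power of $x_1$ and set $x_1=0$. Repeating this with $x_2,x_3,\dots$ gives a nontrivial equation for $f_\gamma$.
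\end{proof}

\section{Norms of monomials and explicit kernels}

For $\Omega=\Hk$, the set $\ol P=C$ is the cone
\[
C=\Bigl\{\xi\in[0,\infty)^n\ \Big|\ \sum_{j\leq s}k_j\xi_j\geq\sum_{b>s}k_b\xi_b\Bigr\}.
\]
Its extreme rays are generated by the $s(n-s+1)$ vectors $e_j/k_j$ and $e_j/k_j+e_b/k_b$, where $j\leq s<b$. So, with $a_j=\beta_j/k_j$, the cone $\Gamma$ is given by
\begin{equation}\label{eq-gamma}
a_j>0,\qquad a_j+a_b>0\qquad (j\leq s<b),
\end{equation}
and $S(\beta)=S_{n,s}(a)$.

\begin{prop}\label{prop-norm}
For $\Hk$ we have $\varphi(\beta)=\varphi_{n,s}(a)/(k_1\cdots k_n)$, where
\begin{equation}\label{eq-phins}
\varphi_{n,s}(a)=\sum_{j=1}^s\frac{1}{A(a_j)\prod_{i\leq s,\,i\neq j}(a_i-a_j)}=\frac{R_{n,s}(a)}{S_{n,s}(a)}.
\end{equation}
Hence $R_{n,s}(a)$ is the adjoint of $C$, and has degree $(s-1)(n-s)$.
\end{prop}
\begin{proof}
Rescaling $\xi$, we may assume that every $k_j$ is 1. We may also assume that $a_1,\dots,a_s$ are distinct. The convolution of the functions $e^{-a_ju}$, $j\leq s$, on $(0,\infty)$ has Laplace transform $\prod_{j\leq s}(\tau+a_j)^{-1}$. By partial fractions it equals $\sum_je^{-a_ju}/\prod_{i\neq j}(a_i-a_j)$. So the integral of $e^{-a_1\xi_1-\dots-a_s\xi_s}$ over the positive $\xi_1,\dots,\xi_s$ with sum greater than $u\geq0$ is
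\[
\sum_{j=1}^s\frac{e^{-a_ju}}{a_j\prod_{i\neq j}(a_i-a_j)}.
\]
Put $u=\sum_{b>s}\xi_b$, multiply by $\prod_{b>s}e^{-a_b\xi_b}$, and integrate in the remaining variables.
\end{proof}

\begin{lem}\label{lem-nosplit}
We have $R_{3,2}=a_1+a_2+a_3$. If $s\geq2$ and $n\geq4$, then $R_{n,s}$ is not a product of real linear forms.
\end{lem}
\begin{proof}
For $s=2$, formula \eqref{eq-RS} reads $R_{n,2}=(A(a_1)-A(a_2))/(a_1-a_2)$. This gives $R_{3,2}$, and also
\[
R_{4,2}=a_1^2+a_1a_2+a_2^2+(a_1+a_2)(a_3+a_4)+a_3a_4.
\]
For $(n,s)=(4,3)$ we have $1/A(u)=a_4^{-1}\bigl(u^{-1}-(u+a_4)^{-1}\bigr)$. The partial fraction expansion used above then gives $\varphi_{4,3}=a_4^{-1}\bigl(\prod_{j\leq3}a_j^{-1}-\prod_{j\leq3}(a_j+a_4)^{-1}\bigr)$, so
\[
R_{4,3}=a_4^2+a_4(a_1+a_2+a_3)+a_1a_2+a_1a_3+a_2a_3.
\]
The form $R_{4,2}$ is positive definite on the plane $a_3=a_4=0$, and $R_{4,3}$ is positive definite on the plane $a_1=a_2=a_3$. So neither is a product of real linear forms.

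By \eqref{eq-phins}, if $n>s+1$ then $a_n\varphi_{n,s}\to\varphi_{n-1,s}$ as $a_n\to\infty$. If $s\geq2$ then $a_1\varphi_{n,s}\to\varphi_{n-1,s-1}(a_2,\dots,a_n)$ as $a_1\to\infty$. The leading coefficients of $S_{n,s}$ in $a_n$ and in $a_1$ are $S_{n-1,s}$ and $S_{n-1,s-1}$. Therefore those of $R_{n,s}$ are $R_{n-1,s}$ and $R_{n-1,s-1}$. A leading coefficient of a product of real linear forms is again such a product, up to a constant. These two reductions lead from any $(n,s)$ in the statement to $(4,2)$ or $(4,3)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-formula}}
(1) We have $\vartheta_jt^\beta=a_jt^\beta$. By \eqref{eq-series} and Proposition~\ref{prop-norm}, it suffices to show that $\sum_{\beta\in\Gamma\cap\Z^n}t^\beta=G(t)$. Put $\nu=\min_{j\leq s}\ell_j\beta_j$. Then \eqref{eq-gamma} says that $\nu\geq1$ and that $\beta_b\geq\lceil(1-\nu)/\ell_b\rceil$ for $b>s$. The terms with a given $\nu$ add up to
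\[
\frac{1}{\prod_{j=1}^n(1-t_j)}\Bigl(\prod_{j\leq s}t_j^{\lceil\nu/\ell_j\rceil}-\prod_{j\leq s}t_j^{\lceil(\nu+1)/\ell_j\rceil}\Bigr)\prod_{b>s}t_b^{\lceil(1-\nu)/\ell_b\rceil}.
\]
Replacing $\nu$ by $\nu+K$ multiplies this by $t^k$, so the sum over $\nu\geq1$ is $G$.

(2) For $\Omega_{3,2}$, put $m=\beta_1+\beta_2+\beta_3$. Then \eqref{eq-gamma} becomes $0<\beta_1,\beta_2<m$, and
\[
\frac1{\varphi(\beta)}=\frac{\beta_1(m-\beta_1)\,\beta_2(m-\beta_2)}{m}.
\]
Hence $F=\sum_{m\geq1}m^{-1}t_3^m\,g_m(t_1/t_3)\,g_m(t_2/t_3)$, where
\[
g_m(x)=\sum_{j=0}^mj(m-j)x^j=\frac{x}{(1-x)^2}\left[\Bigl(m-\frac{1+x}{1-x}\Bigr)+\Bigl(m+\frac{1+x}{1-x}\Bigr)x^m\right].
\]
For $\abs\tau<1$, let
\[
\mathsf E(\tau;X,Y)=\sum_{m\geq1}\frac{(m+X)(m+Y)}{m}\tau^m=\frac{\tau}{(1-\tau)^2}+\frac{(X+Y)\tau}{1-\tau}-XY\log(1-\tau).
\]
All four of $t_1,\dots,t_4$ lie in $\D$. Multiplying out the two brackets, we find that $F$ equals $t_1t_2t_3^2(t_3-t_1)^{-2}(t_3-t_2)^{-2}$ times
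\[
\mathsf E(t_1;X,-Y)+\mathsf E(t_2;-X,Y)+\mathsf E(t_3;-X,-Y)+\mathsf E(t_4;X,Y).
\]
This is \eqref{eq-closed}.

Finally, $\varphi_{n,s}$ is homogeneous of degree $-n$. So for $\Hk$ we have $\varphi(\beta)=L\,\varphi_{n,s}(\ell_1\beta_1,\dots,\ell_n\beta_n)$. Summing $F_{\Omega_{n,s}}(r)$ over the roots $r$ keeps only the exponents of the form $(\ell_1\beta_1,\dots,\ell_n\beta_n)$, and multiplies these terms by $L$. This gives \eqref{eq-bell}. \qed

\subsection{Two special cases}
For $\Omega_{n,1}$, put $\rho=t_1/(t_2\cdots t_n)$. Then $G=\frac{\rho}{1-\rho}\prod_{b\geq2}\frac{t_b}{1-t_b}$, and \eqref{eq-pde} gives $F=\frac{\rho}{(1-\rho)^2}\prod_{b\geq2}\frac{t_b}{(1-t_b)^2}$. This is the kernel found in \cite[Section 4.1]{CKMM20}. Setting $t_1=t_2=0$ in \eqref{eq-closed} gives $\pi^{-3}\sum_{m\geq2}m^{-1}(m-1)^2t_3^{m-3}$. This is the series used there to show that $\mathbb{B}_{\Omega_{3,2}}$ is not rational.

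\section{Proof of Theorem~\ref{thm-main}}

We will expand $F$ as in Lemma~\ref{lem-coefficients} and find infinitely many algebraically independent functions among the coefficients and their derivatives. For $s\geq2$ these come from the zeros of the adjoint. For $s=1$ they come from the irrational slope of $\Gamma$.

\subsection{Lerch series}
The following lemma belongs to the circle of ideas around Ostrowski's theorem on algebraic relations between integrals. We give a direct proof.

\begin{lem}\label{lem-lerch}
Let $\alpha_1,\dots,\alpha_M\in\cx$ be distinct modulo $\Z$, and let $m_j>\operatorname{Re}\alpha_j$ be integers. Then the functions
\[
\Phi_j(y)=\sum_{m\geq m_j}\frac{y^m}{m-\alpha_j},\qquad 0<\abs y<1,
\]
are algebraically independent over $\cx(y)$.
\end{lem}
\begin{proof}
Consider germs at $y=1/2$, using principal values of powers. Since
\[
(y^{-\alpha_j}\Phi_j)'=\frac{y^{m_j-\alpha_j-1}}{1-y},
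\]
the germ $\Phi_j$ continues along every path in $\cx\setminus\{0,1\}$. Let $\sigma$ and $\tau$ denote continuation once around the positively oriented circles of radius $1/2$ centered at $0$ and $1$. With $\omega_j=e^{2\pi i\alpha_j}$, we have
\[
\sigma\Phi_j=\Phi_j,\qquad \sigma y^{\alpha_j}=\omega_jy^{\alpha_j},\qquad
\tau\Phi_j=\Phi_j-2\pi i\,y^{\alpha_j},\qquad\tau y^{\alpha_j}=y^{\alpha_j}.
\]
Thus $\sigma^\nu\tau\sigma^{-\nu}$ fixes $y^{\alpha_j}$ and adds $-2\pi i\,\omega_j^\nu y^{\alpha_j}$ to $\Phi_j$.

A polynomial relation $Q(y,\Phi_1,\dots,\Phi_M)=0$ survives continuation. So it remains true when each $\Phi_j$ is replaced by
\[
\Phi_j-2\pi i\,y^{\alpha_j}\sum_{\nu=0}^{M-1}c_\nu\omega_j^\nu ,
\]
for every $c\in\Z^M$, and hence for every $c\in\cx^M$. The $\omega_j$ are distinct, so the Vandermonde matrix $(\omega_j^\nu)$ is invertible. Therefore $Q(y,\cdot)$ vanishes identically for each $y$ near $1/2$, and $Q=0$.
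\end{proof}

\begin{prop}\label{prop-key}
Suppose that $\ol P=C$ is a polyhedral cone with adjoint $R$, and that $\ol\Gamma$ has $n$ linearly independent extreme rays generated by integer vectors. If $F$ is algebraic, then $R$ is constant. If $F$ is differentially algebraic, then $R$ splits over $\Q$.
\end{prop}
\begin{proof}
Let $R_1$ be an irreducible factor of $R$ over $\cx$. We must show that $F$ is transcendental, and that $R_1$ is a multiple of an integer linear form if $F$ is differentially algebraic. By hypothesis, there is a primitive integer vector $v$ on an extreme ray of $\ol\Gamma$ such that the directional derivative $\partial_vR_1$ is not identically zero.

\emph{Coordinates.} The set $C\cap v^\perp$ is a facet of $C$. By Lemma~\ref{lem-basis} it contains a basis $u_1,\dots,u_{n-1}$ of the lattice $\Z^n\cap v^\perp$. Complete this to a basis of $\Z^n$ by a vector $u_n$ with $\ip v{u_n}=1$, and use the associated coordinates $(\gamma,m)$ and $(x,y)$. Then $v=(0,1)$, $y=t^v$, and every $\gamma_j$ is positive on $\Gamma$.

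Let $\Gamma'$ be the open cone obtained by projecting $\Gamma$ to the $\gamma$-space. Since $v\in\ol\Gamma$ and $-v\notin\ol\Gamma$, the lattice points of $\Gamma$ over a point $\gamma\in\Gamma'\cap\Z^{n-1}$ form a half-line $m\geq m_0(\gamma)$. So
\[
F=\sum_{\gamma\in\Gamma'\cap\Z^{n-1}}f_\gamma(y)x^\gamma,\qquad
f_\gamma(y)=\sum_{m\geq m_0(\gamma)}\frac{S(\gamma,m)}{R(\gamma,m)}\,y^m .
\]
Only positive powers of the $x_j$ occur. Hence $F$ extends holomorphically to the product of a polydisc centered at $x=0$ and an annulus in $\{0<\abs y<1\}$, and Lemma~\ref{lem-coefficients} applies.

\emph{Poles of the coefficients.} Let $\Pi\subset\cx$ be the set of all poles of the rational functions $m\mapsto S(\gamma,m)/R(\gamma,m)$, for $\gamma\in\Gamma'\cap\Z^{n-1}$. If $\alpha$ is a pole for $\gamma$, there is a polynomial $q$ such that
\[
q(m)\frac{S(\gamma,m)}{R(\gamma,m)}=\frac1{m-\alpha}+\text{a polynomial in }m.
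\]
Then $q(y\,d/dy)f_\gamma$ differs by a rational function from a series $\sum_{m\geq m_1}y^m/(m-\alpha)$ with $m_1>\operatorname{Re}\alpha$. Lemmas~\ref{lem-coefficients} and~\ref{lem-lerch} now give two conclusions. If $F$ is algebraic, then $\Pi$ is empty. If $F$ is differentially algebraic, then $\Pi\subset\Lambda+\Z$ for some finite set $\Lambda$.

\emph{A branch of $R_1=0$.} The polynomial $R_1$ is homogeneous and irreducible, has positive degree in $m$, and does not divide $S$. So its leading coefficient, its discriminant and its resultant with $S$, all taken with respect to $m$, are nonzero homogeneous polynomials in $\gamma$. Choose a nonempty open convex cone $U\subset\Gamma'$ on which none of them vanishes. There is then a real-analytic function $\alpha:U\to\cx$ with
\[
R_1(\gamma,\alpha(\gamma))=0,\qquad S(\gamma,\alpha(\gamma))\neq0.
\]
It is positively homogeneous of degree one, because $\lambda\mapsto\alpha(\lambda\gamma)/\lambda$ is continuous and takes finitely many values. For $\gamma\in U\cap\Z^{n-1}$ we have $\alpha(\gamma)\in\Pi$. So $\Pi$ is nonempty, and $F$ is transcendental.

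Suppose that $F$ is differentially algebraic. By \eqref{eq-difference}, the partial derivatives of $\alpha$ take values in the closed discrete set $\Lambda-\Lambda+\Z$. They are therefore constant, and $\alpha$ is linear. For $\gamma\in U\cap\Z^{n-1}$, two of the numbers $\alpha(\nu\gamma)=\nu\alpha(\gamma)$, $\nu\geq1$, are congruent modulo $\Z$, so $\alpha(\gamma)\in\Q$. Thus $\alpha$ has rational coefficients. The form $m-\alpha(\gamma)$ divides $R_1$, and hence equals it up to a constant factor.
\end{proof}

\subsection{Signatures greater than 1}
Let $s\geq2$. Each coordinate hyperplane then meets the cone $C$ of $\Hk$ in a facet. So $e_1,\dots,e_n$ generate extreme rays of $\ol\Gamma$, and Proposition~\ref{prop-key} applies for every real $k$. The adjoint has degree $(s-1)(n-s)>0$, so the kernel is transcendental.

If $n\geq4$, the adjoint does not split over $\Q$, by Lemma~\ref{lem-nosplit}. If $n=3$, it is $\beta_1/k_1+\beta_2/k_2+\beta_3/k_3$, which splits over $\Q$ only when $k$ is commensurable. So the kernel is not differentially algebraic unless $n=3$ and $k$ is commensurable. In that case \eqref{eq-closed} and \eqref{eq-bell} express $F$ as a linear combination, with algebraic coefficients, of $1$ and logarithms of algebraic functions. Such a function is D-finite. This proves Theorem~\ref{thm-main} for $s\geq2$.

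\subsection{Signature 1}
If $k$ is commensurable, the kernel is rational by \eqref{eq-pde}. In the incommensurable case we meet series with a dense set of poles on the unit circle, of the kind studied by Hecke \cite{Hec22}. We separate them by their boundary regularity.

\begin{lem}\label{lem-hecke}
Let $\omega=e^{2\pi i\kappa}$, where $\kappa$ is real and irrational. For even $j\geq2$, let
\[
h_j(y)=\sum_{\nu\in\Z\setminus\{0\}}\frac{\nu^{-j}}{1-\omega^\nu y},\qquad y\in\D.
\]
If $j_1,j_2,\dots$ are positive even integers with $j_{r+1}\geq4j_r+6$, then the derivatives $h_{j_1}',h_{j_2}',\dots$ are algebraically independent over $\cx$.
\end{lem}
\begin{proof}
Suppose not. Take a minimal dependent subfamily, and let $j$ be its smallest index. Then
\begin{equation}\label{eq-relation}
\sum_{r=0}^dQ_r\cdot(h_j')^r=0
\end{equation}
for some $d\geq1$. Here each $Q_r$ is a polynomial in finitely many of the functions
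\begin{equation}\label{eq-hJ}
h_J'(y)=\sum_{\nu\neq0}\frac{\nu^{-J}\omega^\nu}{(1-\omega^\nu y)^2},\qquad J\geq4j+6,
\end{equation}
and by minimality $Q_d$ is not the zero function.

By the Borel--Cantelli lemma, for almost every $\zeta$ on the unit circle there is $c>0$ such that
\begin{equation}\label{eq-dioph}
\abs{1-\omega^\nu\zeta}\geq c\,\nu^{-2}\qquad\text{for all }\nu\neq0.
\end{equation}
If $\abs{y-\zeta}\leq M(1-\abs y)$, then $\abs{1-\omega^\nu\zeta}\leq(1+M)\abs{1-\omega^\nu y}$. By dominated convergence, each series \eqref{eq-hJ} converges at such a $\zeta$, and its sum there is the nontangential limit of $h_J'$. The Lusin--Privalov theorem (\cite[Chapter III]{Koo98}) says that a holomorphic function on $\D$ with nontangential limit zero on a set of positive measure vanishes identically. So we can fix $\zeta$ satisfying \eqref{eq-dioph} with $Q_d(\zeta)\neq0$.

By Kronecker's theorem in the form \cite[Theorem 440]{HW79}, there are arbitrarily large integers $N$ with $\abs{\omega^{-N}-\zeta}\leq6\pi/N$. For such $N$, put $\rho=N^{-j-1}$. Every term of $h_j$ has positive real part on $\D$, so the term $\nu=N$ alone gives
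\[
\operatorname{Re}h_j\bigl((1-\rho)\omega^{-N}\bigr)\geq N^{-j}/\rho=N.
\]
Hence there is a point $y_N=r_N\omega^{-N}$, with $0\leq r_N\leq1-\rho$, at which $\abs{h_j'(y_N)}\geq N-h_j(0)$. This forces $r_N\to1$, and so $y_N\to\zeta$.

We claim that $\abs{1-\omega^\nu y_N}\geq c'\abs\nu^{-2j-2}$, with $c'>0$ independent of $N$ and $\nu\neq0$. Note that $\abs{1-r\sigma}\geq\frac12\abs{1-\sigma}$ when $\abs\sigma=1$ and $0\leq r\leq1$. If $12\pi\nu^2\leq cN$, then
\[
\abs{1-\omega^\nu y_N}\geq\tfrac12\abs{1-\omega^{\nu-N}}\geq\tfrac12\left(c\,\nu^{-2}-6\pi/N\right)\geq\tfrac14c\,\nu^{-2}.
\]
Otherwise $\abs{1-\omega^\nu y_N}\geq\rho\geq\bigl(c/(12\pi\nu^2)\bigr)^{j+1}$. This proves the claim.

The terms of \eqref{eq-hJ} at $y_N$ are therefore $O(\nu^{-2})$, uniformly in $N$. Hence $Q_r(y_N)\to Q_r(\zeta)$ for each $r$. Dividing \eqref{eq-relation} at $y_N$ by $h_j'(y_N)^d$ and letting $N\to\infty$ gives $Q_d(\zeta)=0$, a contradiction.
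\end{proof}

Now let $s=1$ and let $k$ be incommensurable. We may assume that $k_1=1$ and that $k_2$ is irrational. By Proposition~\ref{prop-norm}, $1/\varphi(\beta)=\beta_1\prod_{b\geq2}(\beta_b+k_b\beta_1)$, and $\Gamma$ is the set where all these factors are positive. Substitute
\[
t_b=e^{-x_b}\quad(b\geq2),\qquad t_1=y\,e^{-k_2x_2-\dots-k_nx_n},
\]
where $0<\abs y<1$ and $\operatorname{Re}x_b>0$. By the chain rule, this substitution preserves differential algebraicity. With $m=\beta_1$, we have $t^\beta=y^m\prod_be^{-x_b(\beta_b+k_bm)}$.

For fixed $m$, the number $u=\beta_b+k_bm$ runs over $1-\eta,2-\eta,\dots$, where $\eta=\{-k_bm\}$ is the fractional part. In terms of the Bernoulli polynomials $B_j$,
\[
x^2\sum_uu\,e^{-xu}=-x^2\frac{\partial}{\partial x}\,\frac{e^{x\eta}}{e^x-1}=\sum_{j\geq0}\frac{1-j}{j!}B_j(\eta)x^j=:g(x,\eta).
\]
The function $g$ is holomorphic in $\abs x<2\pi$ and locally bounded there, uniformly for $0\leq\eta\leq1$. Also $g(0,\eta)=1$. Therefore
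\[
x_2^2\cdots x_n^2\,F=\sum_{m\geq1}m\,y^m\prod_{b=2}^ng\bigl(x_b,\{-k_bm\}\bigr)
\]
extends holomorphically to $\abs{x_b}<2\pi$, $\abs y<1$. The coefficient of the monomial $x_2^j$ is
\[
\frac{1-j}{j!}\sum_{m\geq1}m\,B_j(\{-k_2m\})\,y^m .
\]
For even $j\geq2$ we have the Fourier expansion $B_j(\{\eta\})=-j!\,(2\pi i)^{-j}\sum_{\nu\neq0}\nu^{-j}e^{2\pi i\nu\eta}$. So this coefficient is a nonzero multiple of $y\,h_j'(y)$, with $\kappa=-k_2$. By Lemmas~\ref{lem-hecke} and~\ref{lem-coefficients}, $F$ is not differentially algebraic. This completes the proof of Theorem~\ref{thm-main}. \qed

\section{Proof of Theorem~\ref{thm-general}}

\subsection{Recurrences}
Let $c(\beta)$ be the Laurent coefficients of $F$. They are positive for $\beta\in\Gamma\cap\Z^n$ and zero otherwise. The next proof uses the counting argument of Lipshitz \cite{Lip88}.

\begin{lem}\label{lem-recurrence}
If $F$ is D-finite and $v\in\Z^n\setminus\{0\}$, then there are polynomials $p_0\neq0,p_1,\dots,p_r$ such that
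\begin{equation}\label{eq-recurrence}
\sum_{j=0}^rp_j(\beta)\,c(\beta-jv)=0\qquad\text{for all }\beta\in\Z^n.
\end{equation}
\end{lem}
\begin{proof}
Let $f_1=F,f_2,\dots,f_e$ be a basis of the $\cx(t)$-span of the derivatives of $F$, and let $\theta_j=t_j\,\partial/\partial t_j$. Choose a polynomial $q\neq0$ such that every $q\,\theta_jf_h$ is a combination of $f_1,\dots,f_e$ with polynomial coefficients. By induction, each of the functions
\[
\theta^\alpha(t^{jv}F),\qquad\abs\alpha\leq M,\quad0\leq j\leq M,
\]
has the form $q^{-M}\sum_hb_hf_h$, where the $b_h$ are Laurent polynomials with exponents of size $O(M)$. So these functions lie in a complex vector space of dimension $O(M^n)$. Their number is at least $M^{n+1}/n!$. For large $M$ we therefore get a nontrivial relation $\sum_jp_j(\theta)(t^{jv}F)=0$. Compare Laurent coefficients, and shift $\beta$ by a multiple of $v$ to make $p_0\neq0$.
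\end{proof}

The following proposition needs no hypothesis on extreme points.

\begin{prop}\label{prop-recession}
If a bounded pseudoconvex Reinhardt domain has a D-finite kernel, then the recession cone $C$ is a rational polyhedral cone.
\end{prop}
\begin{proof}
We may assume $C\neq\{0\}$. Write $\beta=(\gamma,0)+m\mathbf 1$ with $\gamma\in\rl^{n-1}$, and use $(\gamma,m)$ as coordinates. Then $\Gamma=\{m>h(\gamma)\}$, where
\[
h(\gamma)=\max\left\{-\ip{(\gamma,0)}u\mid u\in C,\ \ip{\mathbf 1}u=1\right\}
\]
is convex, Lipschitz and positively homogeneous. Apply \eqref{eq-recurrence} with $v=\mathbf 1$ at the lowest lattice point of $\Gamma$ over $\gamma$. Only the term $j=0$ survives, so
\begin{equation}\label{eq-first}
p_0\bigl(\gamma,\lfloor h(\gamma)\rfloor+1\bigr)=0\qquad\text{for all }\gamma\in\Z^{n-1}.
\end{equation}

Let $d=\deg p_0$. Let $g(\gamma)$ be a nonzero homogeneous component of one of the coefficients of $p_0$, regarded as a polynomial in $m$. Fix $\gamma\in\Z^{n-1}$ with $g(\gamma)\neq0$. Then
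\[
p_0\bigl(\nu\gamma,\nu h(\gamma)+\eta\bigr)=\sum_{j=0}^eq_j(\eta)\,\nu^j
\]
is a nonzero polynomial in $(\nu,\eta)$, say with $q_e\neq0$, and $\deg q_e\leq d$. By \eqref{eq-first} it vanishes at $(\nu,\eta_\nu)$ for every integer $\nu\geq1$, where $\eta_\nu=1-\{\nu h(\gamma)\}$. Dividing by $\nu^e$ shows that $q_e(\eta_\nu)\to0$. So $(\eta_\nu)$ has at most $d$ limit points, which means that $h(\gamma)$ is rational with denominator at most $d$. Thus $d!\,h(\gamma)\in\Z$.

Now let $\gamma^*$ be a point where $h$ is differentiable and $g(\gamma^*)\neq0$. Such points are dense. For large $\nu$, the lattice points in \eqref{eq-difference} are not zeros of $g$, so $d!\,\nabla h(\gamma^*)\in\Z^{n-1}$. Since $h$ is Lipschitz, only finitely many such gradients occur. By convexity and homogeneity, $h\geq\ip{\nabla h(\gamma^*)}{\cdot}$, with equality at $\gamma^*$. So $h$ is the maximum of finitely many rational linear forms, first on a dense set and then everywhere. Hence $\ol\Gamma$ and its dual $C$ are rational polyhedral cones.
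\end{proof}

\begin{prop}\label{prop-vertex}
If $\ol P$ is a polyhedron and $F$ is D-finite, then $\ol P$ has only one vertex.
\end{prop}
\begin{proof}
Choose $v\in\Gamma\cap\Z^n$ such that the numbers $\ip vp$ are distinct as $p$ runs over the vertices, and take the recurrence \eqref{eq-recurrence} for $v$. Choose $\beta^0\in\Gamma\cap\Z^n$ such that $p_0(\beta^0)\neq0$ and all the functions $\varphi_p$ in \eqref{eq-brion} are finite and nonzero at $\beta^0$. For large integers $m$,
\[
E(m):=\varphi(\beta^0+mv)=\sum_pr_p(m)\,e^{-m\ip vp},
\]
where the $r_p$ are nonzero rational functions. With $q_j(m)=p_j(\beta^0+mv)$, we have $q_0\neq0$ and, for large $m$,
\begin{equation}\label{eq-reciprocal}
\sum_{j=0}^r\frac{q_j(m)}{E(m-j)}=0.
\end{equation}

Let $\mathcal F$ be the field of formal sums $\sum_{\lambda\in\rl}s_\lambda(m)e^{-\lambda m}$ with $s_\lambda\in\cx(m)$, in which only finitely many terms have $\lambda$ below any given bound. The shift $m\mapsto m-1$ is an automorphism of $\mathcal F$. A finite sum of this kind that vanishes at all large integers is zero in $\mathcal F$, as one sees from its smallest $\lambda$. Clearing denominators, we conclude that \eqref{eq-reciprocal} holds in $\mathcal F$.

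Write $1/E=\sum_\lambda s_\lambda(m)e^{-\lambda m}$ in $\mathcal F$. Then for each $\lambda$,
\[
\sum_{j=0}^rq_j(m)\,e^{j\lambda}\,s_\lambda(m-j)=0.
\]
If $s_\lambda\neq0$, divide by $m^ds_\lambda(m)$, where $d=\max_j\deg q_j$, and let $m\to\infty$. This shows that $e^\lambda$ is a root of a nonzero polynomial that does not depend on $\lambda$. So $1/E$ is a finite sum. Comparing the smallest and largest exponents in $E\cdot(1/E)=1$ shows that $E$ has a single term.
\end{proof}

\begin{cor}\label{cor-cone}
Under the hypotheses of Theorem~\ref{thm-general}, if $F$ is D-finite then $\ol P$ is a translate of a rational polyhedral cone.
\end{cor}
\begin{proof}
A closed convex set containing no line is the sum of its recession cone and the convex hull of its extreme points (\cite[Theorem 18.5]{Roc70}). So $\ol P$ is a polyhedron by Proposition~\ref{prop-recession}, and a translate of $C$ by Proposition~\ref{prop-vertex}.
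\end{proof}

\subsection{End of the proof}
Algebraic functions are D-finite. So by Corollary~\ref{cor-cone} we may assume in all three parts that $\ol P=C$ is a rational polyhedral cone. Then Proposition~\ref{prop-key} applies. If $F$ is algebraic, $C$ is simplicial, and if $F$ is differentially algebraic, $R$ splits over $\Q$.

For the converses, note that
\[
F_0=\sum_{\beta\in\Gamma\cap\Z^n}S(\beta)\,t^\beta=S(\theta)\sum_{\beta\in\Gamma\cap\Z^n}t^\beta
\]
is rational. If $C$ is simplicial, then $F$ is a constant multiple of $F_0$. This proves (1).

It remains to show that $F$ is D-finite when $R$ is a constant times $\prod_{j=1}^d\ip\beta{u_j}$, with primitive $u_j\in\Z^n$. Since $R$ has no zeros in $\Gamma$, we may take every factor to be positive on $\Gamma$, so that $u_j\in C$. Put
\[
F_j=\sum_{\beta\in\Gamma\cap\Z^n}\frac{S(\beta)\,t^\beta}{\ip\beta{u_1}\cdots\ip\beta{u_j}}.
\]
By Lemma~\ref{lem-basis}, $u_j$ is the last vector of a basis of $\Z^n$ contained in $C$. In the associated monomial coordinates, $F_{j-1}$ and $F_j$ are power series converging near the origin. Moreover, $F_j$ is the Hadamard (coefficientwise) product of $F_{j-1}$ with the D-finite series
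\[
-\log(1-y)\prod_{h=1}^{n-1}(1-x_h)^{-1}.
\]
By \cite{Lip88}, the Hadamard product of two D-finite power series is D-finite. Induction shows that $F_d$, which is a constant multiple of $F$, is D-finite. This proves (2) and (3). \qed

\end{document}
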